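\documentclass{amsart}
\usepackage{amssymb,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\calO}{\mathcal O}
\newcommand{\grp}{\mathfrak p}
\newcommand{\grq}{\mathfrak q}
\newcommand{\grd}{\mathfrak d}
\newcommand{\grk}{\mathfrak k}
\newcommand{\qalg}[3]{\left(\frac{#1,#2}{#3}\right)}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.3}

\title[Noncyclic reduced unit groups]{A short proof of the refined type
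number formulas for totally definite quaternion algebras over real
quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every noncyclic group $G$, Li, Xue and Yu determined the number of
conjugacy classes of maximal orders with reduced unit group $G$ in a
totally definite quaternion algebra over a real quadratic field. We give a
short proof of their two main theorems. All cases follow from one local
statement: a dihedral group of units of order $4$ or $6$ fixes an edge or a
star in the Bruhat--Tits tree. The proof needs neither the structure theory
of Bass and Gorenstein orders nor the arithmetic of biquadratic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=\Q(\sqrt d)$, where $d\ge 6$ is square-free, let $O_F$ be its ring of
integers and $\varepsilon>1$ its fundamental unit, and let $H$ be a totally
definite quaternion $F$-algebra. The \emph{reduced unit group}
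$\calO^\star=\calO^\times/O_F^\times$ of an $O_F$-order $\calO\subset H$ is
a finite subgroup of $\SO_3(\R)$. It is therefore cyclic, a dihedral group
$D_m$ of order $2m$, or one of $A_4$, $S_4$, $A_5$
\cite[Theorems V.1.2 and I.3.6]{V}. For $n\in\{2,3\}$, a subgroup
$D\simeq D_n$ of $\calO^\star$ has type $D_n^\dagger$ if its elements are
represented by units of reduced norm $1$, and type $D_n^\ddagger$ otherwise.
The $O_F$-span of the units representing $D$ is called a \emph{minimal
$D_n^\dagger$-order} or a \emph{minimal $D_n^\ddagger$-order} accordingly.

The \emph{refined type number} $t(G)$ counts the $H^\times$-conjugacy
classes of maximal orders whose reduced unit group has type $G$. We write
$\aleph(\calO)$ for the number of maximal orders containing $\calO$, and
$\beth(\calO)$ for the number of conjugacy classes into which they fall.

Hashimoto \cite{Ha} computed $t(G)$ when $d\equiv1\pmod 4$ is prime and $H$
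has no finite ramified prime. For arbitrary $d\ge6$ and $H$, the noncyclic
groups were settled by Li, Xue and Yu. The purpose of this paper is to give
a simpler proof of their main theorems \cite[Theorems 1.2 and 1.3]{LXY}. We
state these together with the tables of
\cite[Propositions 6.1.2 and 6.2.2]{LXY}, to which the second one refers.

\begin{thm}[Li--Xue--Yu]\label{thm:A}
For each group $G$ below, $t(G)=1$ if $H$ is isomorphic to the listed
algebra and the listed condition holds, and $t(G)=0$ otherwise.
\[
\begin{array}{|c|c|l|}\hline
G&H&\text{condition}\\ \hline
S_4,\ D_4&\qalg{-1}{-1}{F}&2\varepsilon\in F^{\times2}\\
A_4&\qalg{-1}{-1}{F}&2\varepsilon\notin F^{\times2}\\
D_2^\dagger&\qalg{-1}{-1}{F}&2\varepsilon\notin F^{\times2}
 \text{ and $2$ ramifies in $F$}\\
D_6&\qalg{-1}{-3}{F}&3\varepsilon\in F^{\times2}\\
D_3^\dagger&\qalg{-1}{-3}{F}&3\varepsilon\notin F^{\times2}\\ \hline
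\end{array}
\]
\end{thm}

\begin{thm}[Li--Xue--Yu]\label{thm:B}
A minimal $D_n^\ddagger$-order $\mathscr O_n^\ddagger\subset H$ exists if
and only if $\Nm_{F/\Q}(\varepsilon)=1$ and
$H\simeq\qalg{-1}{-\varepsilon}{F}$ for $n=2$, or
$H\simeq\qalg{-\varepsilon}{-3}{F}$ for $n=3$. If it does not exist, then
$t(D_n^\ddagger)=0$. If it exists, it is unique up to conjugacy, and we
have, respectively,
\begin{align*}
t(D_2^\ddagger)+t(D_4)+t(S_4)+t(D_6)&=\beth(\mathscr O_2^\ddagger),\\
t(D_3^\ddagger)+t(S_4)+t(D_6)&=\beth(\mathscr O_3^\ddagger).
\end{align*}
The following tables cover all cases. Here $\varepsilon=a+b\sqrt d$, where
$a,b\in\Z$ unless $d\equiv5\pmod 8$, and $\grq=(3,\sqrt d)$.
\[
\begin{array}[t]{|l|c|c|}\hline
\mathscr O_2^\ddagger&\aleph&\beth\\ \hline
d\equiv1\ (8),\ a\equiv1\ (4)&1&1\\
d\equiv1\ (8),\ a\equiv3\ (4)&4&2\\
d\equiv5\ (8)&2&1\\
d\equiv3\ (4),\ a\text{ even}&2&2\\
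\text{otherwise}&4&3\\ \hline
\end{array}
\qquad
\begin{array}[t]{|l|c|c|}\hline
\mathscr O_3^\ddagger&\aleph&\beth\\ \hline
d\equiv1\ (3),\ \varepsilon\equiv1\ (3O_F)&1&1\\
d\equiv1\ (3),\ \varepsilon\equiv-1\ (3O_F)&4&2\\
d\equiv2\ (3)&2&1\\
3\mid d,\ \varepsilon\equiv1\ (\grq)&1&1\\
3\mid d,\ \varepsilon\equiv-1\ (\grq)&3&2\\ \hline
\end{array}
\]
\end{thm}

The proof in \cite{LXY} attaches a minimal order to each of the eight
noncyclic types and finds the maximal orders above each in turn. It uses
Brzezinski's theory of Eichler invariants and of Bass and Gorenstein orders
\cite{B1,B2}, a number of explicit maximal orders, and the rings of integers
of $F(\sqrt{-1})$, $F(\sqrt{-3})$ and $F(\sqrt{-\varepsilon})$. We need none
of these, and we treat only $D_2$ and $D_3$, both at once. The point is that
$D_n$ has a normal Sylow $n$-subgroup, and a nontrivial $n$-group acting
faithfully on a projective line in characteristic $n$ fixes exactly one
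point. So at a prime above $n$, a vertex of the tree fixed by $D_n$ is a
leaf unless this subgroup is trivial modulo the prime. A discriminant
computation shows that at most one vertex is exceptional. The larger groups
then appear as stabilizers.

Several ingredients come from earlier work. The reduction to the orbits of a
normalizer in Section~\ref{sec:min} is a condensed form of
\cite[Section 4]{LXY}. The use of the parity of the reduced norm, and the
star with three leaves, are also found in \cite{LXY}. The subtree of maximal
orders containing a given order was described in general by Arenas-Carmona
\cite{A}. Arenas-Carmona and Saavedra \cite{AS} computed its shape for two
anticommuting generators by means of quadratic defects, and
\cite[Section 3]{AS} already divides translated generators by a uniformizer
and looks for common eigenvectors of their reductions. Related counts for
dihedral, quaternion and dicyclic groups are in \cite{AAS,AB}. Our
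contribution is the uniform argument of Proposition~\ref{prop:local}, which
gives the subtree together with the action of the normalizer, and the
deduction of all cases from it. We assume no result of these papers, only
the textbook facts recalled in Section~\ref{sec:prelim}.

Section~\ref{sec:min} reduces the problem to a count of orbits, which is
made in Section~\ref{sec:max}. The two theorems are deduced in
Section~\ref{sec:type}. Section~\ref{sec:compl}, which is not needed for
them, recovers the normalizers, the refined class numbers for noncyclic
groups, and explicit forms of the orders. We do not revisit the parts of
\cite{LXY} on cyclic groups, on $d\in\{2,3,5\}$, or on abelian surfaces.

\section{Preliminaries on orders and their units}\label{sec:prelim}

We write $x\mapsto\bar x$, $\Tr$ and $\Nr$ for the canonical involution, the
reduced trace and the reduced norm. For a finite prime $\grp$ of $F$, let
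$R$, $\pi$ and $\grk$ be the valuation ring, a uniformizer and the residue
field of $F_\grp$. For the facts in \ref{s:orders} and \ref{s:tree}, see
\cite[Chapters I--III]{V} and \cite[Section II.1]{S}.

\begin{sect}\label{s:orders}
The number of ramified places of $H$ is even. An order is determined by its
completions, which can be changed at will at finitely many primes, and
maximality is a local property. The reduced discriminants of orders
$\calO\subseteq\calO'$ satisfy $\grd(\calO)=[\calO':\calO]\,\grd(\calO')$,
where the bracket is the index ideal. An order is maximal if and only if its
reduced discriminant is the product of the finite ramified primes. If
$H_\grp$ is a division algebra, its only maximal order is
$\{x\mid\Nr(x)\in R\}$.
\end{sect}

\begin{sect}\label{s:tree}
If $H_\grp\simeq M_2(F_\grp)$, its maximal orders are the rings
$\OO=\End_R(L)$ for lattices $L\subset F_\grp^2$. They are the vertices of
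the Bruhat--Tits tree, on which $H_\grp^\times$ acts by conjugation. The
stabilizer of $\OO$ is $F_\grp^\times\OO^\times$. The neighbors of $\OO$
correspond $\OO^\times$-equivariantly to the lines in $L/\pi L$. An element
$g$ moves every vertex through a distance that has the same parity as the
valuation of $\Nr(g)$.
\end{sect}

\begin{sect}\label{s:ring}
If $\Tr(x)$, $\Tr(y)$, $\Tr(xy)$, $\Nr(x)$ and $\Nr(y)$ are integral, then
$1,x,y,xy$ span a ring over $O_F$ (or $R$). This follows from the quadratic
equations of $x$ and $y$ and the identity
$xy+yx=\Tr(y)x+\Tr(x)y+\Tr(xy)-\Tr(x)\Tr(y)$.
\end{sect}

Put $\Gamma=H^\times/F^\times$, which a real place of $F$ embeds in
$\SO_3(\R)$. We use the same letter for an element of $H^\times$ and its
class in $\Gamma$. Let $\nu\colon\Gamma\to F^\times/F^{\times2}$ be induced
by $\Nr$, and let $U\subset\Gamma$ consist of the classes of elements with
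reduced norm in $O_F^\times$. Reduced norms are totally positive. The
totally positive units modulo squares are represented by
$S=\{1,\varepsilon\}$ if $\Nm_{F/\Q}(\varepsilon)=1$, and by $S=\{1\}$
otherwise. Thus $|\nu(U)|\le2$.

Every $\calO^\star$ is a subgroup of $U$. By \ref{s:orders} and
\ref{s:tree}, an element of unit norm that normalizes a maximal order $\OO$
is a unit in each completion of $\OO$. So if $\Gamma_\OO$ denotes the
stabilizer of $\OO$ in $\Gamma$, then
\begin{equation}\label{eq:stab}
\OO^\star=\Gamma_\OO\cap U.
\end{equation}

\begin{lem}\label{lem:elements}
If $x\in\Gamma$ has finite order $m>1$, then $m=2,3,4$ or $6$, and
$\Tr(x)^2/\Nr(x)=0,1,2$ or $3$ accordingly. If $m=2n$ with $n\in\{2,3\}$,
then $\nu(x)\ne1$, and $x\in U$ if and only if
$n\varepsilon\in F^{\times2}$. The last condition forces $n$ to ramify in
$F$.
\end{lem}

\begin{proof}
If $x$ is a rotation through $\theta$, then
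$\Tr(x)^2/\Nr(x)=2+2\cos\theta$. So $F$ contains the maximal real subfield
of the $m$-th cyclotomic field. That subfield is quadratic only for
$m=5,8,10,12$, and then it is $\Q(\sqrt2)$, $\Q(\sqrt3)$ or $\Q(\sqrt5)$. As
$d\ge6$, it must be $\Q$, which gives the first claim. If $m=2n$, then
$\nu(x)$ is the class of $n$. Since $n$ is positive and not a square in $F$,
this class contains a unit exactly when it contains $\varepsilon$. In that
case $nO_F$ is the square of an ideal.
\end{proof}

In particular, a noncyclic $\calO^\star$ is isomorphic to $D_2$, $D_3$,
$D_4$, $D_6$, $A_4$ or $S_4$.

\section{Minimal $D_n$-orders}\label{sec:min}

Let $n\in\{2,3\}$ and $u\in S$. Write $D_{n,1}=D_n^\dagger$ and
$D_{n,\varepsilon}=D_n^\ddagger$, and put
\[
H_{2,u}=\qalg{-1}{-u}{F},\qquad H_{3,u}=\qalg{-u}{-3}{F}.
\]
Then $H\simeq H_{n,u}$ if and only if there are $\zeta,s\in H$ with
\begin{equation}\label{eq:pair}
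\zeta^2=(n-2)\zeta-1,\qquad s^2=-u,\qquad s\zeta=\bar\zeta s.
\end{equation}
Here $\zeta$ is a primitive $2n$-th root of unity. These relations present
$H$, so any two such pairs are conjugate by the Skolem--Noether theorem. The
elements $\zeta$ and $s$ are units of the order
\[
\Lambda=O_F+O_F\zeta+O_Fs+O_F\zeta s,
\]
and they generate a subgroup $D\subseteq\Lambda^\star$ of type $D_{n,u}$.
Thus $\Lambda$ is a minimal $D_{n,u}$-order.

\begin{lem}\label{lem:pair}
Let $\calO\subset H$ be an order. Every subgroup of $\calO^\star$ isomorphic
to $D_n$ is generated by units $\zeta,s\in\calO^\times$ satisfying
\eqref{eq:pair} for some $u\in S$.
\end{lem}

\begin{proof}
The kernel of $\nu$ has index at most $2$ in the subgroup, so it contains an
element of order $n$. Represent this by a unit $\zeta$ of norm $1$. By
Lemma~\ref{lem:elements}, we can choose its sign so that $\Tr(\zeta)=n-2$.
Represent an element of the subgroup outside $\langle\zeta\rangle$ by a unit
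$s$ of norm $u\in S$. Both $s$ and $s\zeta$ have order $2$ in $\Gamma$,
hence trace $0$. Therefore $s^2=-u$ and
$s\zeta=-\overline{s\zeta}=\bar\zeta s$.
\end{proof}

For the rest of this section and the next, let $H=H_{n,u}$ and fix $\zeta$,
$s$, $\Lambda$ and $D$ as above. Let $X$ be the set of maximal orders
containing $\Lambda$. By \eqref{eq:stab} these are the maximal orders fixed
by $D$, so the normalizer $N$ of $D$ in $\Gamma$ acts on $X$. The element
$w=1+\zeta$ satisfies
\begin{equation}\label{eq:w}
\Tr(w)=\Nr(w)=n,\qquad w^2=n\zeta,\qquad wsw^{-1}=\zeta s.
\end{equation}

\begin{lem}\label{lem:N}
If $(n,u)\ne(2,1)$, then $N=D\cup wD\simeq D_{2n}$. If $(n,u)=(2,1)$, then
$N\simeq S_4$, and $N$ contains $w$ and $1+s$.
\end{lem}

\begin{proof}
The six poles of the half-turns in $D$ form a regular octahedron if $n=2$
and a regular hexagon if $n=3$. So the normalizer of $D$ in $\SO_3(\R)$ is
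$S_4$ or $D_6$, respectively. By \eqref{eq:w}, $N$ contains
$D\cup wD\simeq D_{2n}$, which settles $n=3$. For $n=2$ this subgroup has
index $3$ in $S_4$ and is the centralizer of $\zeta$ there. If
$u=\varepsilon$, then $\zeta$ is the only involution in $D\cap\ker\nu$, so
$N$ centralizes it. If $u=1$, then \eqref{eq:w} with $\zeta$ and $s$
exchanged shows that $1+s$ lies in $N$ and does not centralize $\zeta$.
\end{proof}

\begin{prop}\label{prop:reduction}
The conjugacy class of a maximal order $\OO$ meets $X$ if and only if
$\OO^\star$ has a subgroup of type $D_{n,u}$. It then meets $X$ in a single
$N$-orbit. The reduced unit groups that have such a subgroup are
\[
\begin{array}{ll@{\qquad\quad}ll}
D_2^\dagger,\ A_4,\ D_4,\ S_4&\text{for }D_2^\dagger,&
D_3^\dagger,\ D_6&\text{for }D_3^\dagger,\\
D_2^\ddagger,\ D_4,\ S_4,\ D_6&\text{for }D_2^\ddagger,&
D_3^\ddagger,\ S_4,\ D_6&\text{for }D_3^\ddagger.
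\end{array}
\]
The subgroups of type $D_n^\dagger$ are normal.
\end{prop}

\begin{proof}
We list the subgroups isomorphic to $D_2$ or $D_3$ in the larger groups,
using that $\nu\ne1$ on elements of order $4$ or $6$.
\begin{itemize}
\item The group $A_4$ has no subgroup of index $2$, so $\nu$ is trivial on
it. It contains one $D_2^\dagger$ and no $D_3$.
\item On $S_4$ the character $\nu$ is the sign. The normal four-group is a
$D_2^\dagger$. The other four-groups form one conjugacy class, of type
$D_2^\ddagger$. The subgroups of order $6$ form one class, of type
$D_3^\ddagger$.
\item For $m\in\{2,3\}$, the subgroups of index $2$ in $D_{2m}$ are a cyclic
group and two copies of $D_m$. The kernel of $\nu$ has index $2$ and is not
the cyclic one. So one copy is a $D_m^\dagger$ and the other a
$D_m^\ddagger$.
\item The four-groups in $D_6$ are Sylow subgroups, hence conjugate. They
contain the cube of an element of order $6$, so they have type
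$D_2^\ddagger$.
\end{itemize}
This proves the last two assertions. It also shows that the subgroups of
type $D_{n,u}$ in $\OO^\star$ are conjugate in $\OO^\star$.

By Lemma~\ref{lem:pair}, such a subgroup is conjugate to $D$ in $\Gamma$,
which gives the first assertion. Suppose that $\OO$ and $g^{-1}\OO g$ both
lie in $X$. Then $D$ and $gDg^{-1}$ lie in $\OO^\star$, so
$vgDg^{-1}v^{-1}=D$ for some $v\in\OO^\star$. Thus $vg\in N$ and
$g^{-1}\OO g=(vg)^{-1}\OO(vg)$.
\end{proof}

\section{Maximal orders containing $\Lambda$}\label{sec:max}

Put $\delta=4$ if $n=2$ and $\delta=3$ if $n=3$. The Gram matrix of
$\Tr(x\bar y)$ in the basis $1,\zeta,s,\zeta s$ consists of two diagonal
blocks, with determinants $\delta$ and $u^2\delta$. Hence
$\grd(\Lambda)=\delta O_F$. So at every prime $\grp\nmid n$ the algebra
$H_\grp$ is split and $\Lambda_\grp$ is maximal, and
\begin{equation}\label{eq:prod}
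X=\prod_{\grp\mid n}X_\grp
\end{equation}
as $N$-sets, where $X_\grp$ is the set of maximal orders of $H_\grp$
containing $\Lambda_\grp$. If $H_\grp$ is split, $X_\grp$ is the set of
vertices fixed by $D$, and so forms a nonempty subtree. A \emph{star} is a
tree formed by one vertex, its center, and a possibly empty set of
neighbors, its leaves. Consider the condition
\begin{equation}\label{eq:star}
n\text{ ramifies in }F,\quad\text{and}\quad
u\equiv1\pmod{2O_F}\ \text{ in case }n=2.
\end{equation}

\begin{prop}\label{prop:local}
Let $\grp$ be a prime above $n$ at which $H$ splits.
\begin{enumerate}
\item If \eqref{eq:star} fails, then $X_\grp$ is an edge. The element $w$
exchanges its ends if and only if $n$ is unramified in $F$.
\item If \eqref{eq:star} holds and $n=2$, then $X_\grp$ is a star with three
leaves, on which $w$ acts as a transposition. If $u=1$, then $1+s$ acts as a
different transposition.
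\item If \eqref{eq:star} holds and $n=3$, then $X_\grp$ is a star. It has no
leaves if $u\equiv1\pmod\grp$. It has two leaves, exchanged by $w$, if
$u\equiv-1\pmod\grp$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the Sylow $n$-subgroup of $D$, so that $P=D$ if $n=2$ and
$P=\langle\zeta\rangle$ if $n=3$. The neighbors in $X_\grp$ of a vertex
$\OO=\End_R(L)\in X_\grp$ are the $D$-stable lines in $L/\pi L$. Call $\OO$
\emph{central} if $P$ has trivial image in $\PGL(L/\pi L)$. If $\OO$ is not
central, this image is conjugate to a nontrivial group of translations of
$\mathbb P^1(\grk)$, because the translations form a Sylow $n$-subgroup of
$\PGL_2(\grk)$. Then $P$ fixes exactly one line, and $D$ fixes that line
since $P$ is normal. Thus \emph{every noncentral vertex has exactly one
neighbor in $X_\grp$}.

We claim that there is exactly one central vertex if \eqref{eq:star} holds,
and none otherwise. Put
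\[
x=\frac{1+\zeta}{\pi},\qquad
y=\begin{cases}(1+s)/\pi&\text{if }n=2,\\ s&\text{if }n=3,\end{cases}
\qquad M=R+Rx+Ry+Rxy.
\]
Suppose that $\OO$ is central. Then $\zeta$ is a scalar modulo $\pi\OO$, and
the scalar is $-1$ because $(1+\zeta)^2=n\zeta$. So $x\in\OO$, and
$\Nr(x)=n/\pi^2$ is integral. Hence $n$ ramifies and $\grk=\F_n$. If $n=2$,
then $s$ also reduces to a nonzero scalar of $\F_2$. So $y\in\OO$, and
$\Nr(y)=(1+u)/\pi^2$ is integral. For both values of $n$, we conclude that
\eqref{eq:star} holds and $M\subseteq\OO$.

Conversely, assume \eqref{eq:star}, so that $nR=\pi^2R$. Then $x$ and $y$
have integral traces and norms, and $\Tr(xy)$ is $2/\pi^2$ for $n=2$ and $0$
for $n=3$. By \ref{s:ring}, $M$ is an order. Now $\Lambda_\grp$ has the
basis $1,\pi x,\pi y,\pi^2xy$ if $n=2$, and $1,\pi x,y,\pi xy$ if $n=3$. In
both cases $[M:\Lambda_\grp]=\delta R=\grd(\Lambda_\grp)$, so $M$ is maximal.
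It is central because it contains $x$ and $y$. This proves the claim.

Since $X_\grp$ is connected, it is an edge if \eqref{eq:star} fails, and a
star with center $M$ if \eqref{eq:star} holds. On an edge, $w$ moves each
end through distance $0$ or $1$. By \ref{s:tree}, the distance is $1$
exactly when $\Nr(w)=n$ has odd valuation. This proves (1). On a star, $w$
acts as $x$, which is a unit of $M$.

Let $n=2$. The leaves are all three lines, which
$\PGL_2(\F_2)\simeq S_3$ permutes faithfully. Modulo $\pi M$, the elements
$1,x,y$ are linearly independent and $x^2=(2/\pi^2)\zeta$ is a scalar. So
$x$ acts as a transposition. If $u=1$, then so does $y$ by symmetry, and the
two transpositions differ by the linear independence. This proves (2).

Let $n=3$. The leaves are the eigenlines of $s$, whose characteristic
polynomial over $\F_3$ is $T^2+u$. There are none if $u\equiv1$, and two if
$u\equiv-1$. In the latter case $x$ exchanges them, since
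$xsx^{-1}=\zeta s\equiv-s\pmod{\pi M}$. This proves (3).
\end{proof}

\begin{cor}\label{cor:orbits}
The following table covers all cases. In its last two rows, $\grp$ is the
prime above $3$.
\[
\begin{array}{|l|l|c|}\hline
n\text{ in }F&u&\text{lengths of the $N$-orbits in }X\\ \hline
\text{split}&u\equiv1\pmod{\delta O_F}&1\\
&u\equiv-1\pmod{\delta O_F}&2,\ 2\\ \hline
\text{inert}&\text{any}&2\\ \hline
\text{ramified},\ n=2&u=1&1,\ 3\\
&u=\varepsilon\equiv1\pmod{2O_F}&1,\ 1,\ 2\\
&u=\varepsilon\not\equiv1\pmod{2O_F}&1,\ 1\\ \hline
\text{ramified},\ n=3&u\equiv1\pmod\grp&1\\
&u\equiv-1\pmod\grp&1,\ 2\\ \hline
\end{array}
\]
The algebra $H$ is ramified at both primes above $n$ in the first row, and
at no finite prime in the other rows.
\end{cor}

\begin{proof}
The algebra $H$ ramifies at both real places and at no $\grp\nmid n$. So it
ramifies at an even number of primes above $n$, and at none unless $n$
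splits. If $n$ splits, then $F_\grp=\Q_n$, and $H_\grp$ is split if and only
if $-u$ is a norm from $\Q_2(\sqrt{-1})$ or $\Q_3(\sqrt{-3})$, respectively.
This means that $-u\equiv1\pmod{\delta\Z_n}$. Every unit of $\Z_n$ is $\pm1$
modulo $\delta$, and the two primes behave alike. So either
$u\equiv1\pmod{\delta O_F}$ and $H$ ramifies at both, or
$u\equiv-1\pmod{\delta O_F}$ and $H$ splits at both.

In the first row $X$ is a point by \ref{s:orders}. The other rows follow
from \eqref{eq:prod}, Lemma~\ref{lem:N} and Proposition~\ref{prop:local}.
\end{proof}

\section{Refined type numbers for noncyclic groups}\label{sec:type}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The groups in the theorem are those that contain a $D_2^\dagger$ or a
$D_3^\dagger$, as listed in Proposition~\ref{prop:reduction}. By
Lemma~\ref{lem:pair}, those containing a $D_n^\dagger$ can occur only if
$H\simeq H_{n,1}$. So let $H=H_{n,1}$. The conjugacy classes to be counted
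then correspond to the $N$-orbits in $X$. For $\OO\in X$, the group $D$ is
normal in $\OO^\star$, so \eqref{eq:stab} gives
\[
\OO^\star=N_\OO\cap U,\qquad\text{where }N_\OO=N\cap\Gamma_\OO .
\]
The group $N$ is $S_4$ or $D_6$. Its subgroup $N'=A_4$ or $N'=D$,
respectively, lies in $\ker\nu\subseteq U$, and $N=N'\cup wN'$. By
Lemma~\ref{lem:elements}, $N\cap U=N'$ if $n\varepsilon\notin F^{\times2}$.
If $n\varepsilon\in F^{\times2}$, then $N\cap U=N$ and $n$ is ramified.
Finally, $N_\OO$ contains $D$, and its index in $N$ is the length of the
orbit. Corollary~\ref{cor:orbits} with $u=1$ now gives the following table,
which has one row for each orbit.
\[
\begin{array}{|l|c|c|c|c|}\hline
&\text{length}&N_\OO&\OO^\star\text{ if }n\varepsilon\notin F^{\times2}
&\OO^\star\text{ if }n\varepsilon\in F^{\times2}\\ \hline
n=2\text{ unramified}&1\text{ or }2&S_4\text{ or }A_4&A_4&-\\ \hline
n=2\text{ ramified}&1&S_4&A_4&S_4\\
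&3&D_4&D_2^\dagger&D_4\\ \hline
n=3\text{ unramified}&1\text{ or }2&D_6\text{ or }D_3&D_3^\dagger&-\\ \hline
n=3\text{ ramified}&1&D_6&D_3^\dagger&D_6\\ \hline
\end{array}
\]
The theorem is read off from the last two columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The assertions on existence, uniqueness and vanishing follow from
Lemma~\ref{lem:pair} and the paragraph before it. We may then take
$u=\varepsilon$ and $\mathscr O_n^\ddagger=\Lambda$.
Proposition~\ref{prop:reduction} gives the two identities, and shows that
$\beth(\Lambda)$ is the number of orbits in Corollary~\ref{cor:orbits}. The
sum of their lengths is $\aleph(\Lambda)$. This gives the table for $n=3$.

For $n=2$ it remains to express the congruences in terms of $a$. Suppose
that $a,b\in\Z$ and $a^2-db^2=1$. If $a$ is even, then $d\equiv3\pmod4$. If
$a$ is odd, then $8\mid db^2$, so $b$ is even, and $4\mid b$ when $d$ is
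odd. Now if $2$ ramifies, then $O_F=\Z[\sqrt d]$, and
$\varepsilon\equiv1\pmod{2O_F}$ exactly when $a$ is odd. If
$d\equiv1\pmod8$, then $\varepsilon\in\pm1+4O_F\subset\Z[\sqrt d]$ by
Corollary~\ref{cor:orbits}. Hence $a$ is odd and
$\varepsilon\equiv a\pmod{4O_F}$. This gives the table for $n=2$.
\end{proof}

\section{Normalizers, class numbers and explicit orders}\label{sec:compl}

Let $H=H_{n,u}$, and keep the notation above.

\subsection{Normalizers and refined class numbers}
Fix a maximal order, and let $h(G)$ be the number of its right ideal classes
whose left order has reduced unit group of type $G$. Let $\omega$ be the
number of finite ramified primes of $H$, given by
Corollary~\ref{cor:orbits}, and let $h(F)$ be the class number of $F$. The
number of right ideal classes with left order conjugate to a given $\OO$ is
$2^\omega h(F)/[\Gamma_\OO:\OO^\star]$; see \cite[Section 1.7]{V2}.

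Let $\OO\in X$ and $G=\OO^\star$, and suppose that $u=1$ or $G=D$. Then $D$
is the only subgroup of its type in $G$. Hence $\Gamma_\OO$ normalizes $D$,
that is, $\Gamma_\OO=N_\OO$. This determines the normalizer of every maximal
order with noncyclic reduced unit group. Summing over orbits, we obtain
\begin{equation}\label{eq:h}
h(G)=2^\omega h(F)\,\frac{|G|}{|N|}\,
\#\{\OO\in X\mid\OO^\star\text{ has type }G\}.
\end{equation}
For $u=1$, the last factor is the length in the table of
Section~\ref{sec:type}. That table also shows that $\Gamma_\OO=\OO^\star$
when $\OO^\star$ is $D_4$, $S_4$ or $D_6$. So for $u=\varepsilon$, the
stabilizer in $N$ of such an order $\OO\in X$ is the normalizer of $D$ in
$\OO^\star$. Its orbit therefore has length $2$ for
$D_2^\ddagger\subset D_6$ and $D_3^\ddagger\subset S_4$, and length $1$
otherwise. Whenever $\mathscr O_n^\ddagger$ exists, \eqref{eq:h} thus gives,
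respectively,
\begin{align*}
h(D_2^\ddagger)&=2^{\omega-1}h(F)
 \bigl(\aleph(\mathscr O_2^\ddagger)-t(D_4)-t(S_4)-2t(D_6)\bigr),\\
h(D_3^\ddagger)&=2^{\omega-1}h(F)
 \bigl(\aleph(\mathscr O_3^\ddagger)-t(D_6)-2t(S_4)\bigr).
\end{align*}

\subsection{Explicit orders}
Every maximal order with noncyclic reduced unit group is conjugate to one in
the following list, for a suitable pair $(n,u)$.

\begin{prop}
The set $X$ consists of the following orders.
\begin{enumerate}
\item If $\omega=2$, the order $\Lambda+O_Fw(1+s)/2$ for $n=2$, and
$\Lambda$ for $n=3$.
\item If \eqref{eq:star} holds, with $\grp$ the prime above $n$, the order
\begin{align*}
&O_F+\grp^{-1}w+\grp^{-1}(1+s)+\grp^{-2}w(1+s)&&\text{for }n=2,\\
&O_F+\grp^{-1}w+O_Fs+\grp^{-1}ws&&\text{for }n=3.
\end{align*}
\item If $\omega=0$, the orders $O_F[g]+O_F[g]\tau$ with
$\tau=(g-\bar g)^{-1}(\lambda+g')$. Here $(g,g')=(\zeta,s)$, or $n=2$ and
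$(g,g')=(s,\zeta)$, and $\lambda$ runs over the elements of $O_F[g]$ modulo
$\delta$ with $\Nr(\lambda)+\Nr(g')\in\delta O_F$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), $\Lambda$ has index $(\delta/n)O_F$ in the only member of $X$. For
$n=2$ this member contains $w(1+s)/2$, whose norm $(1+u)/2$ is integral. The
order in (2) is the one whose completion at $\grp$ is $M$.

In (3), $\Nr(g-\bar g)$ generates $\delta O_F$. So the lattice depends only
on $\lambda$ modulo $\delta$, and it contains $\Lambda$ with index
$\delta O_F$. The traces of $\tau$ and $g\tau$ are integral, and the
congruence on $\lambda$ says that $\Nr(\tau)$ is integral. By \ref{s:ring},
the lattice is then a maximal order.

Conversely, let $\omega=0$, and let $\OO\in X$ be different from the order
in (2). By the proof of Proposition~\ref{prop:local}, we can choose $(g,g')$
so that $g$ is not a scalar modulo $\grp\OO$ for any $\grp\mid n$. Indeed,
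$g=\zeta$ will do if $n$ is unramified, and otherwise there is only one
$\grp$, at which $\OO_\grp$ is not central. Write $\OO_\grp=\End_R(L)$. By
Nakayama's lemma, $L=R[g]v$ for some $v$. Let $g'v=-\lambda_\grp v$ with
$\lambda_\grp\in R[g]$. For all $z\in R[g]$ we have
\[
(g-\bar g)^{-1}(\lambda_\grp+g')\,zv
=\lambda_\grp\,\frac{z-\bar z}{g-\bar g}\,v\in L.
\]
Choose $\lambda\in O_F[g]$ congruent to each $\lambda_\grp$ modulo $\delta$.
Then $\tau\in\OO$. So $\Nr(\tau)$ is integral, and $\OO$ contains, hence
equals, the corresponding order in (3).
\end{proof}

\end{document}
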